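\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\aw}{\alpha_{\mathrm{weak}}}
\newcommand{\ro}{\rho_{\mathrm{opt}}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Optimal spectral initialization:\\ a short proof from first principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luo, Alghamdi and Lu determined the best overlap that a spectral method can achieve in phase retrieval with Gaussian measurements, and the preprocessing that achieves it. Their proof imports an overlap formula from random matrix theory and then solves a variational problem. We simplify both steps. The variational problem reduces to expanding one square. The overlap formula follows from completing another square and using one integration-by-parts identity twice. The only outside inputs are textbook facts about Gaussian variables and Hermitian matrices.
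\end{abstract}

\section{The theorem, earlier proofs, and what is new}

Let $\xi\in\mathbb C^n$ be a unit vector and let $a_1,\dots,a_m$ be independent $\mathcal{CN}(0,I_n)$ vectors. The measurements $y_i$ are drawn independently from a channel $p(\,\cdot\mid |a_i^*\xi|)$. For a real function $T$, let $\hat x$ be a unit eigenvector for the largest eigenvalue of
\[
D=\frac1m\sum_{i=1}^m T(y_i)\,a_ia_i^*,
\]
and put $\rho_n=|\xi^*\hat x|^2$. Throughout, $n\to\infty$ and $m/n\to\alpha\in(0,\infty)$.

Call $\rho\in[0,1]$ a \emph{cluster value} if $\mathbb P(|\rho_n-\rho|<\varepsilon)\not\to0$ for every $\varepsilon>0$. By compactness, the cluster values form a nonempty closed set, and the distance from $\rho_n$ to this set tends to $0$ in probability. Let $\rho(\alpha;T)$ be the largest cluster value. It is the limit in probability of $\rho_n$ whenever that limit exists, so we need not assume that it does.

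Let $S\sim\mathcal{CN}(0,1)$ and $Y\sim p(\,\cdot\mid|S|)$. We identify a function of $y$ with its value at $Y$, and we take $\sup$ and $\inf$ of such functions up to null sets. Define
\[
\F=\{T:\ T\text{ is bounded and }\sup T>0\},\qquad
\ro(\alpha)=\sup_{T\in\F}\rho(\alpha;T).
\]
The channel enters only through $r=\E[\,|S|^2\mid Y]$, which is $\mu/\eta$ in the notation of \cite{LAL}. We have $r>0$, $\E r=1$ and $\E r^2<\infty$. Put
\[
f(\beta)=\E\,\frac{(r-1)^2}{1+r/\beta}\quad(\beta>0),\qquad
\frac1{\aw}=\E(r-1)^2 .
\]
As in \cite{LAL}, assume $r\not\equiv1$. (Otherwise $\aw=\infty$, and \eqref{square} below gives $\ro\equiv0$.) Then $f$ increases continuously and strictly from $0$ to $1/\aw$. So for $\alpha>\aw$ the equation $f(\beta)=1/\alpha$ has a unique root $\beta_\alpha>0$.

\begin{theorem}[Luo, Alghamdi and Lu {\cite[Theorem 1]{LAL}}]\label{main}
\leavevmode
\begin{enumerate}
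\item $\ro(\alpha)=0$ for $\alpha\le\aw$, and $\ro(\alpha)=1/(1+\beta_\alpha)$ for $\alpha>\aw$.
\item If $\inf r>0$, then $T=1-1/r$ lies in $\F$ and attains $\ro(\alpha)$ for every $\alpha$.
\item If $\inf r=0$ and $\alpha>\aw$, then no $T\in\F$ attains $\ro(\alpha)$. For each $\varepsilon\in(0,1)$ there is a unique $v$ such that
\[
c^\varepsilon=\max\Big\{v\,\frac{r-1}{1+r/\beta_\alpha},\ \varepsilon-1\Big\}
\quad\text{satisfies}\quad \E[c^\varepsilon(r-1)]=\frac1\alpha .
\]
Moreover $v\ge1$, the function $T^\varepsilon=c^\varepsilon/(1+c^\varepsilon)$ lies in $\F$, and $\rho(\alpha;T^\varepsilon)\to\ro(\alpha)$ as $\varepsilon\to0$.
\end{enumerate}
The same holds for real $\xi$ and real standard Gaussian $a_i$ and $S$.
\end{theorem}

\paragraph{Earlier proofs.}
The threshold $\aw$ is due to Mondelli and Montanari \cite{MM}. The simplest proof of the whole theorem that I know is the original one, which has two layers.

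The first layer is the overlap formula of Lu and Li \cite{LL}, extended in \cite{MM} to complex vectors and signed $T$. Its proof uses the theory of generalized spiked models \cite{BY} and, for signed $T$, free probability. Both papers assume that certain integrals diverge at $\sup T$. This assumption fails for some $T\in\F$; it is dropped in \cite{LAL} by appeal to an inspection of the arguments of \cite{LL}.

The second layer \cite[Sections III-B and IV]{LAL} relaxes the design problem to a Hilbert space, passes to sublevel sets, solves a family of minimum-norm problems, and controls the truncation by a chain of integral estimates.

Later work has mostly generalized the setting. The analogous variational problem for mixtures is solved in \cite{ZMV}. The asymptotics have been extended by the method of \cite{MM} in \cite{KZM}, by approximate message passing in \cite{ZJVM}, and by a matrix Dyson equation and comparison with a free operator in \cite{KMP}.

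\paragraph{What is new.}
The contribution is the proof, which simplifies each layer separately.
\begin{itemize}
\item Section~\ref{design} replaces the whole second layer, using no more than \cite{LAL} uses. The single inequality \eqref{square} gives the threshold, the optimal curve and the uniqueness of the optimizer. One slope bound handles the truncation.
\item Sections~\ref{edge} and~\ref{overlap} replace the first layer, for every $T\in\F$. They use no spiked-model theorem, no free probability and no state evolution, nor even the Marchenko--Pastur law. The divergence assumption is not needed.
\end{itemize}
Section~\ref{real} gives the one modification needed in the real case.

Several ideas are borrowed. The variable $c$ and the extremal function $k_\beta$ below are from \cite{LAL}. Absorbing the signal into a rank-one change of the weights is from \cite{LL}. The point at which the trace of the resolvent has a prescribed value is the soft edge of \cite{BSS,SV}. There, and in \cite{CT}, it is tracked through rank-one updates; here we integrate by parts at that point, and the error term has a sign. Combining integration by parts with the Poincar\'e inequality is standard \cite{PS}.

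\section{Proof of the theorem}\label{design}

We use the overlap formula in the following form, proved in Sections~\ref{edge} and~\ref{overlap}.

\begin{proposition}\label{prop}
Let $T\in\F$ and $\tau=\sup T$. For $\lambda\ge\tau$ and $\beta>0$, put $c=T/(\lambda-T)$ and consider the conditions
\begin{equation}\label{star}
\E[c(r-1)]=\frac1\alpha,\qquad \E[c^2(1+r/\beta)]\le\frac1\alpha .
\end{equation}
\begin{enumerate}
\item[(a)] If $\rho(\alpha;T)>0$, then $\rho(\alpha;T)=1/(1+\beta)$ for some solution $(\lambda,\beta)$ of \eqref{star}.
\item[(b)] If \eqref{star} holds with two equalities and $\lambda>\tau$, then $\rho_n\to1/(1+\beta)$ in probability.
\end{enumerate}
\end{proposition}

If one instead takes the formula quoted in \cite[Theorem 2]{LAL} as the definition of $\rho(\alpha;T)$, then (a) and (b) are immediate. Indeed, that formula gives $1/(1+\beta)$ in case (b), and $0$ otherwise. So this section proves Theorem~\ref{main} under either definition.

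Let $k_\beta=(r-1)/(1+r/\beta)$. Then $-1<k_\beta<\beta$, the sign of $k_\beta$ is that of $r-1$, and
\begin{equation}\label{k}
\E[k_\beta(r-1)]=\E[k_\beta^2(1+r/\beta)]=f(\beta).
\end{equation}

\paragraph{Upper bound.}
Suppose $\rho(\alpha;T)>0$, and take $c$ and $\beta$ from (a). Then
\begin{equation}\label{square}
0\le\E[(c-k_\beta)^2(1+r/\beta)]
=\E[c^2(1+r/\beta)]-2\,\E[c(r-1)]+f(\beta)\le f(\beta)-\frac1\alpha .
\end{equation}
Hence $\alpha>\aw$ and $\beta\ge\beta_\alpha$. That is, $\rho(\alpha;T)\le1/(1+\beta_\alpha)$, and equality forces $c=k$ almost surely, where $k:=k_{\beta_\alpha}$.

\paragraph{Attainment.}
If $\inf r>0$, then $T=1-1/r$ is bounded and $0<\sup T\le1$, so $T\in\F$. For $\alpha\le\aw$ there is nothing more to prove, so from now on let $\alpha>\aw$. With $\lambda=1+1/\beta_\alpha$ we have $T/(\lambda-T)=k$. By \eqref{k} and (b), $T$ attains the bound.

Conversely, if some $T\in\F$ attains the bound, then $c=k$, so
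\[
\frac{\lambda}{\lambda+\|T\|_\infty}\le1+c=1+k\le(1+1/\beta_\alpha)\,r .
\]
Thus $\inf r>0$.

\paragraph{Approximation.}
The function $L(v)=\E[\max\{vk,\varepsilon-1\}(r-1)]$ is continuous, and its integrand is nondecreasing in $v$. For $v\ge0$ its slope is at least $a=\E[k(r-1)\mathbf 1_{r>1}]>0$. At $v=1$ the truncation raises $k$ by at most $\varepsilon$, and only where $-1<r-1<0$. Hence $1/\alpha-\varepsilon\le L(1)\le1/\alpha$. So $L(v)=1/\alpha$ has a unique root, and this root lies in $[1,1+\varepsilon/a]$. Since $-1<k<\beta_\alpha$, it follows that $c^\varepsilon\to k$ uniformly.

We have $\varepsilon-1\le c^\varepsilon\le v\beta_\alpha$ and $\sup c^\varepsilon>0$. Therefore $T^\varepsilon\in\F$, $\sup T^\varepsilon<1$ and $c^\varepsilon=T^\varepsilon/(1-T^\varepsilon)$. As $\E k^2<1/\alpha$, part (b) applies for small $\varepsilon$, with $\lambda=1$ and
\[
\beta=\frac{\E[(c^\varepsilon)^2r]}{1/\alpha-\E(c^\varepsilon)^2}
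\ \longrightarrow\ \frac{\E[k^2r]}{1/\alpha-\E k^2}=\beta_\alpha .
\]
So the upper bound is the supremum, and all three parts of Theorem~\ref{main} follow.\qed

\section{The largest eigenvalue without a signal}\label{edge}

Fix $T\in\F$ and $\tau=\sup T$. For $\lambda>\tau$ and $\ell\ge\tau$, put
\[
c_\lambda=\frac T{\lambda-T},\qquad
\psi(\lambda)=\lambda\Big(\frac1\alpha+\E c_\lambda\Big),\qquad
\zeta(\ell)=\inf_{\lambda>\ell}\psi(\lambda).
\]
Let $d=n-1$, and let $G$ be an $m\times d$ matrix of independent $\mathcal{CN}(0,1)$ entries. We use three textbook facts (see \cite{PS,V}):
\begin{itemize}
\item integration by parts, $\E[\bar g F]=\E[\partial F/\partial g]$, for an entry $g\sim\mathcal{CN}(0,1)$ and the Wirtinger derivative $\partial/\partial g$;
\item the Poincar\'e inequality, $\Var F\le\E\|\nabla F\|^2$;
\item the crude bound $\E\|G\|^2=O(n)$ on the operator norm.
\end{itemize}
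The first two hold for locally Lipschitz $F$ with polynomially bounded gradient. The next limit is the step for which \cite{MM} uses free probability.

\begin{lemma}\label{lem}
Let $B$ be deterministic Hermitian $m\times m$ matrices of bounded norm. Suppose that their empirical spectral distributions converge to the law of $T$, and that $\lmax(B)\to\ell\ge\tau$. Then $\lmax(G^*BG)/m\to\zeta(\ell)$ in probability.
\end{lemma}

\begin{proof}
By unitary invariance we may write $W:=G^*BG=\sum_i t_ig_ig_i^*$, where the $t_i$ are the eigenvalues of $B$ and the $g_i$ are independent $\mathcal{CN}(0,I_d)$ vectors. Put
\[
\Psi(\lambda)=\lambda\Big(d+\sum_i\frac{t_i}{\lambda-t_i}\Big).
\]
Then $\Psi/m\to\psi$ uniformly on compact subsets of $(\ell,\infty)$.

If $F$ is $M$-Lipschitz in the operator norm, the gradient of $G\mapsto F(W)$ has norm at most $2M\|B\|\|G\|$. So
\begin{equation}\label{var}
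\Var F(W)=O(M^2n).
\end{equation}
It therefore suffices to show that $\E\lmax(W)/m\to\zeta(\ell)$.

Let $u=u(W)>\lmax(W)$, and put $R=(u-W)^{-1}$, $\theta=\tr R$ and $q_i=g_i^*Rg_i\ge0$. The trace of $(u-W)R=I$ reads
\begin{equation}\label{trace}
u\theta=d+\sum_i t_iq_i .
\end{equation}
Fix $i$, and let $\partial_j$ be the Wirtinger derivative in the $j$th coordinate of $g_i$. Then
\[
\partial_jR=t_iRe_jg_i^*R-(\partial_ju)R^2 .
\]
Integration by parts gives $\E q_i=\sum_j\E\,\partial_j(Rg_i)_j$, that is,
\begin{equation}\label{stein}
\E[(1-t_i\theta)q_i]=\E\theta-\E\sum_j(\partial_ju)(R^2g_i)_j .
\end{equation}
We apply \eqref{trace} and \eqref{stein} to two choices of $u$. Each is Lipschitz in $W$ and keeps $\|R\|$ bounded, which justifies the integration by parts.

\medskip\noindent\emph{Upper bound: fix the trace.}
Fix $\lambda>\ell$, and take $n$ so large that every $t_i<\lambda$. Define $u>\lmax(W)$ by $\theta=1/\lambda$; it is smooth by the implicit function theorem. From $\tr\partial_jR=0$ we get $\partial_ju=t_i\,g_i^*R^2e_j/\tr R^2$. So \eqref{stein} becomes
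\[
(1-t_i/\lambda)\,\E q_i=\frac1\lambda-t_i\,\E\frac{\|R^2g_i\|^2}{\tr R^2}.
\]
Multiply by $t_i/(1-t_i/\lambda)$. The last term now carries the factor $-t_i^2$, so $t_i\E q_i\le t_i/(\lambda-t_i)$ whatever the sign of $t_i$. By \eqref{trace},
\[
\E\lmax(W)\le\E u\le\Psi(\lambda).
\]
Hence $\limsup\E\lmax(W)/m\le\zeta(\ell)$.

\medskip\noindent\emph{Lower bound: fix the gap.}
Fix $\delta>0$ and take $u=\lmax(W)+\delta d$, so that $\|R\|=1/(\delta d)$. Constants may depend on $\delta$ but not on $i$. Since $q_i\le\|g_i\|^2/(\delta d)$, we have $\E q_i\le1/\delta$ and $\E q_i^2=O(1)$. The vector $(\partial_ju)_j$ has norm $O(\|g_i\|)$, so the last term of \eqref{stein} is $O(1/n)$.

By Weyl's inequality, $u$ is $1$-Lipschitz and $\theta$ is $O(1/n)$-Lipschitz in $W$. So \eqref{var} gives $\Cov(\theta,q_i)=O(n^{-1/2})$ and $\Cov(\theta,u)=O(1)$. The number $\lambda_n=1/\E\theta$ is $O(1)$, by $\theta\ge d/(\delta d+2\|W\|)$ and Jensen's inequality. Multiplying \eqref{stein} by $\lambda_n$ now gives
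\[
(\lambda_n-t_i)\,\E q_i=1+O(n^{-1/2}).
\]
As $0\le\E q_i\le1/\delta$, this forces $\lambda_n-t_i\ge\delta/2$ for all $i$ once $n$ is large. In particular, $\lambda_n$ stays in a compact subset of $(\ell,\infty)$. Taking expectations in \eqref{trace},
\[
\E\lmax(W)+\delta d=\Psi(\lambda_n)+O(\sqrt n)\ge m\,\zeta(\ell)-o(n).
\]
Divide by $m$, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{overlap}

Put $\phi(\lambda)=\lambda\,\E[c_\lambda r]$ for $\lambda>\tau$. Since $(\lambda c_\lambda)'=-c_\lambda^2$,
\begin{equation}\label{der}
\phi-\psi=\lambda\Big(\E[c_\lambda(r-1)]-\frac1\alpha\Big),\qquad
\phi'=-\E[c_\lambda^2r],\qquad
\psi'=\frac1\alpha-\E c_\lambda^2 .
\end{equation}
As $|c_\lambda|$ is nonincreasing in $\lambda$, both $\phi$ and $\psi$ are convex. The function $\phi$ is strictly decreasing, while $\zeta$ is continuous, nondecreasing and unbounded on $[\tau,\infty)$. Define
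\[
\lambda_*=\inf\{\lambda>\tau:\ \phi(\lambda)<\zeta(\lambda)\}\in[\tau,\infty).
\]
We show that every cluster value $\rho$ satisfies
\begin{equation}\label{key}
\zeta(\lambda_*)\le\rho\,\phi(\lambda)+(1-\rho)\,\zeta(\lambda)\qquad\text{for all }\lambda>\tau .
\end{equation}
Parts (a) and (b) are then the first-order conditions for this inequality at $\lambda_*$.

\paragraph{Proof of \eqref{key}.}
By unitary invariance take $\xi=e_1$. Write the matrix with rows $a_i^*$ as $[\,s\ \ G\,]$, with $s$ its first column, and let $Z=\operatorname{diag}(T(y_i))$. Then $G$ is independent of $(s,Z)$. We take the pairs $(s_i,y_i)$ from one infinite i.i.d.\ sequence and condition on it. The limits below that involve only $s$ and $Z$ hold almost surely, by the strong law of large numbers.

Fix $\lambda>\tau$ and put
\[
\kappa=s^*Z^2(\lambda-Z)^{-1}s,\qquad
B=Z+\frac{Zss^*Z}{\kappa},\qquad
\phi_n=\frac{s^*Zs+\kappa}{m}.
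\]
Then $\kappa>0$ for large $n$, and $\phi_n\to\phi(\lambda)$. The nonzero vector $w=(\lambda-Z)^{-1}Zs$ satisfies $Bw=Zw+Zs=\lambda w$. By interlacing, the other eigenvalues of $B$ lie in $[\inf T,\tau]$, and $B$ has the same limiting spectral distribution as $Z$. So Lemma~\ref{lem} applies to $B$ with $\ell=\lambda$. It also applies to $Z$ with $\ell=\tau$.

For $x=(x_1,x')\in\mathbb C\times\mathbb C^d$ and $z=Gx'$, completing the square gives
\[
m\,x^*Dx=(x_1s+z)^*Z(x_1s+z)
=m\phi_n|x_1|^2+z^*Bz-\kappa\,\Big|x_1-\frac{s^*Zz}{\kappa}\Big|^2 .
\]
We make three choices of the unit vector $x$. First take $x=\hat x$. Next take $x'$ along a top eigenvector of $G^*BG$, with $x_1$ chosen so that the square vanishes. Last take $x_1=0$, with $x'$ a top eigenvector of $G^*ZG$. Up to errors that tend to $0$ in probability, these give
\[
\lmax(D)\le\rho_n\phi(\lambda)+(1-\rho_n)\zeta(\lambda),\qquad
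\lmax(D)\ge\min\{\phi(\lambda),\zeta(\lambda)\},\qquad
\lmax(D)\ge\zeta(\tau).
\]
If $\lambda_*>\tau$, then $\phi(\lambda_*)=\zeta(\lambda_*)$, and we use the second bound at $\lambda_*$. If $\lambda_*=\tau$, we use the third. Either way $\lmax(D)\ge\zeta(\lambda_*)-o_{\mathbb P}(1)$. Together with the first bound, this proves \eqref{key}.

\paragraph{Proof of (b).}
Let $(\lambda_0,\beta)$ satisfy \eqref{star} with two equalities and $\lambda_0>\tau$. By \eqref{der}, $\phi(\lambda_0)=\psi(\lambda_0)$ and $\beta\psi'(\lambda_0)=-\phi'(\lambda_0)>0$. By convexity $\zeta=\psi$ near $\lambda_0$, so $\lambda_*=\lambda_0$. Thus \eqref{key} is an equality at $\lambda_0$, and the derivative of its right side vanishes there. This says $\rho\beta=1-\rho$. So $1/(1+\beta)$ is the only cluster value.

\paragraph{Proof of (a).}
Let $\rho>0$ be a cluster value. For $\lambda>\lambda_*$ we have $\phi(\lambda)<\phi(\lambda_*+)\le\zeta(\lambda_*)$. So \eqref{key} forces $\rho<1$ and $\zeta(\lambda)>\zeta(\lambda_*)$ for every $\lambda>\lambda_*$. The convex function $\psi$ is therefore increasing on $(\lambda_*,\infty)$, and it equals $\zeta$ there. Letting $\lambda\downarrow\lambda_*$ in \eqref{key} gives
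\begin{equation}\label{meet}
\phi(\lambda_*+)=\psi(\lambda_*+)=\zeta(\lambda_*).
\end{equation}
By \eqref{key} and \eqref{meet}, the convex function $\rho\phi+(1-\rho)\psi$ on $(\lambda_*,\infty)$ is at least its limit at $\lambda_*$. Hence its derivative is nonnegative. With $\beta=(1-\rho)/\rho$, this reads
\[
\E[c_\lambda^2(1+r/\beta)]\le\frac1\alpha\qquad(\lambda>\lambda_*).
\]
By monotone convergence the same holds at $\lambda_*$, even if $\lambda_*=\tau$. In particular $|c_{\lambda_*}|(1+r)$ is integrable. Dominated convergence, \eqref{der} and \eqref{meet} then give $\E[c_{\lambda_*}(r-1)]=1/\alpha$. So $(\lambda_*,\beta)$ solves \eqref{star}, and $\rho=1/(1+\beta)$.\qed

\section{The real case}\label{real}

Only the proof of Lemma~\ref{lem} changes. Now $\partial_j$ is the ordinary derivative, and $\partial_jW=t_i(e_jg_i^\top+g_ie_j^\top)$. So the right side of \eqref{stein} gains the term $t_i\E\|Rg_i\|^2$. In the lower bound this term is $O(1/n)$, and the argument is unchanged.

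For the upper bound we alter the definition of $u$ so that $\|R\|$ is small. Put
\[
K=\sqrt n,\qquad X=R+KR^2,\qquad H=-\partial X/\partial u=R^2+2KR^3,
\]
and define $u>\lmax(W)$ by $\tr X=1/\lambda$. Then $\|R\|\le(\lambda K)^{-1/2}$, so $\tr H\le2\|R\|\tr X=O(n^{-1/4})$. Differentiating the constraint gives $\partial_ju=2t_i(Hg_i)_j/\tr H$. Integration by parts now yields
\[
\E\,g_i^\top Xg_i=\frac1\lambda+t_i\,\E\,g_i^\top\Big[(\tr R)X+K(\tr R^2)R+H-\frac{2H^2}{\tr H}\Big]g_i .
\]
The first two terms in the bracket sum to $X/\lambda-K^2(\tr R^2)R^2$. Move the term $X/\lambda$ to the left, multiply by $t_i/(1-t_i/\lambda)$, and drop the two nonpositive terms:
\[
t_i\,\E\,g_i^\top Xg_i\le\frac{t_i}{\lambda-t_i}+O(1)\,\E\,g_i^\top Hg_i .
\]
Here $\sum_i g_i^\top Hg_i\le\|G\|^2\tr H$, which has expectation $o(n)$. Finally, the trace of $(u-W)X=I+KR$ gives
\[
u/\lambda=d+K\tr R+\sum_it_i\,g_i^\top Xg_i,
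\]
and $K\tr R\le\sqrt n/\lambda$. Hence $\E\lmax(W)\le\E u\le\Psi(\lambda)+o(n)$, as required.\qed

\end{document}
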